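\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\dz}{\hat{\partial}_0}
\newcommand{\Op}{{\rm Op}_\lambda}
\newcommand{\X}{{\cal X}}

\begin{document}

\title{Rough solutions of the Baumgarte-Shapiro-Shibata-Nakamura formulation of Einstein's field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for the Baumgarte-Shapiro-Shibata-Nakamura system is well posed for three metrics in $H^s$ and extrinsic curvatures in $H^{s-1}$ whenever $s>4-\sqrt{13}/2\approx 2.197$. Energy methods require $s>5/2$. The lapse obeys a Bona-Mass\'o condition, and the shift is either frozen or evolved with a hyperbolic Gamma driver. The data may be large and may violate the constraints; if they satisfy them, the solution is a vacuum spacetime. No extra smoothness is imposed on the fields with zero speed, so the metric may fail to be Lipschitz at every time. The proof combines Strichartz estimates on each characteristic cone with a local energy estimate along the normals to the slices.
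\end{abstract}

\maketitle

\section{Motivation}

A well posedness theorem bounds the time of existence, and the growth of perturbations, in terms of a norm of the data. The weaker this norm, the more the theorem says about data with structure on small scales, such as short gravitational waves or sharp features in the coordinates. For a free evolution scheme one also needs the theorem off the constraint surface, where numerical errors place the solution.

Hyperbolicity alone gives such bounds in norms that control the maximum of the connection coefficients. It is natural to ask whether the formulations used in simulations really need this much.

\section{Introduction}

Beyer and Sarbach \cite{BeSa}, extending \cite{SCPT}, showed that the Baumgarte-Shapiro-Shibata-Nakamura (BSSN) system \cite{SN,BS} has a well posed Cauchy problem with Bona-Mass\'o slicing and a frozen or Gamma driver shift. Later work analyzed further gauges \cite{GMG} and constraint-preserving boundary conditions for this and related systems \cite{NS,HR}; see \cite{Review} for a review. The Cauchy theory in these works rests on energy estimates. The standard theorem for first order systems, applied to the reductions of \cite{BeSa}, needs a metric in $H^s$ with $s>7/2$. Using the second order structure as in \cite{HKM} lowers this to $s>5/2$, where $H^s$ ceases to embed into the Lipschitz functions. We know of no result for BSSN below this value.

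Here we reach $s>4-\sqrt{13}/2$, which includes $s=11/5$. For quasilinear wave equations, the use of dispersion to go below $5/2$ is due to Bahouri and Chemin \cite{BC} and to Tataru \cite{Tataru}, who obtained $s>13/6$. In harmonic coordinates Einstein's equations can be solved for $s>2$ \cite{KR,SmT}, and the value $s=2$ is reached for vacuum data in maximal slicing \cite{KRS}. These exponents are lower than ours, but the results do not apply to BSSN. That system has up to six characteristic cones, off the constraint surface it is not Einstein's equations in any gauge, and it has four fields with zero speed.

The zero speed fields are the main obstacle, because they do not disperse. Flat spacetime in static coordinates of class $H^{s+1}$, $s<5/2$, solves the equations with frozen shift, and its Christoffel symbols can be unbounded for all times. The bound $\partial\gamma_{ij}\in L^1_tL^\infty_x$, on which the arguments of \cite{BC,Tataru,KR,SmT} rest, is therefore false. Similar fields occur in the compressible Euler equations, where the results of \cite{DLMS,Wang,AZ} assume additional smoothness for them. They also occur in the treatment of Maxwell's equations in \cite{ScSc}, whose separation of propagating and degenerate components is close to ours.

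We make no such assumption. Instead we use that the singularities of the zero speed fields travel along the normals to the slices, which every wave crosses at a definite speed. A Morawetz estimate \cite{Mor,MS} centered on each normal then bounds the product of a wave with an unbounded connection coefficient.

Section \ref{S:eq} states the equations and the theorem, and section \ref{S:char} derives the algebraic structure we need. Section \ref{S:dyad} reduces the system to scalar wave equations, which are estimated in section \ref{S:wave}. Sections \ref{S:apriori} and \ref{S:diff} bound solutions and their differences, and section \ref{S:proof} completes the proof.

\section{The BSSN equations}
\label{S:eq}

We use the system of \cite{BeSa,NS}. Write $\gamma_{ij}=e^{4\phi}\tilde\gamma_{ij}$ and $K_{ij}=e^{4\phi}(\tilde A_{ij}+\tilde\gamma_{ij}K/3)$, with $\tilde\gamma_{ij}$ unimodular and $\tilde A_{ij}$ trace-free, and set $\dz=\partial_t-\beta^k\partial_k$. The constraint variables are
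\[
{\cal H}=\tfrac12(R+K^2-K^{ij}K_{ij}),\qquad
M_i=\tilde D^j\tilde A_{ij}-\tfrac23\partial_iK+6\tilde A_{ij}\tilde D^j\phi,\qquad
C^i=\tilde\Gamma^i+\partial_j\tilde\gamma^{ij},
\]
where $D_i$, $R_{ij}$, $R$ belong to $\gamma_{ij}$ and $\tilde D_i$ to $\tilde\gamma_{ij}$. The evolution equations are
\begin{align*}
\dz\phi&=-\tfrac16\alpha K+\tfrac16\partial_k\beta^k,\\
\dz\tilde\gamma_{ij}&=-2\alpha\tilde A_{ij}+2\tilde\gamma_{k(i}\partial_{j)}\beta^k-\tfrac23\tilde\gamma_{ij}\partial_k\beta^k,\\
\dz K&=-D^iD_i\alpha+\alpha(\tilde A^{ij}\tilde A_{ij}+\tfrac13K^2),\\
\dz\tilde A_{ij}&=e^{-4\phi}\big[\alpha R_{ij}+\alpha\tilde\gamma_{k(i}\partial_{j)}C^k-D_iD_j\alpha\big]^{TF}
+\alpha K\tilde A_{ij}-2\alpha\tilde A_{ik}\tilde A^k{}_j
+2\tilde A_{k(i}\partial_{j)}\beta^k-\tfrac23\tilde A_{ij}\partial_k\beta^k,\\
\dz\tilde\Gamma^i&={\cal G}^i+2\alpha m\tilde\gamma^{ij}M_j,\\
\dz\alpha&=-\alpha^2f\,(K-K_0).
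\end{align*}
Here ${\cal G}^i$ is the expression for $-\dz\partial_j\tilde\gamma^{ij}$ given by the second equation,
\[
{\cal G}^i=\tilde\gamma^{kl}\partial_k\partial_l\beta^i+\tfrac13\tilde\gamma^{ij}\partial_j\partial_k\beta^k
+\partial_k\tilde\gamma^{kj}\,\partial_j\beta^i-\tfrac23\partial_k\tilde\gamma^{ki}\,\partial_j\beta^j-2\partial_j(\alpha\tilde A^{ij}).
\]
For the shift we allow two choices:
\begin{enumerate}
\item[(a)] $\beta^i$ is prescribed.
\item[(b)] $\dz\beta^i=\alpha^2GB^i$ and $\dz B^i=e^{-4\phi}H({\cal G}^i+2\alpha m'\tilde\gamma^{ij}M_j)-\eta B^i$.
\end{enumerate}
The parameters $f,G,H,m,m',\eta$ are smooth functions of $\alpha$, $\phi$ and a finite list $y(t,x)$ of prescribed bounded fields, which in case (a) includes the shift. We assume that $K_0$ and the first derivatives of $y$ lie in $C^\infty([0,1];H^\infty(\Real^3))$. These functions and their derivatives will be called {\em sources}.

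We work in an open set of {\em admissible} values of the fields, on which $\alpha>0$, $f>0$ and $m>1/4$. In case (b) we also require $GH>0$ and the existence of smooth functions $\Omega_1,\Omega_2,\Omega_3$ with
\begin{equation}
(3f-4GH)\Omega_1=4GH,\qquad (4m-1-4GH)\Omega_2=6GH(m'-1),\qquad (m-GH)\Omega_3=2GH(m'-1).
\label{Omega}
\end{equation}
These are the conditions for strong hyperbolicity found in \cite{BeSa}, up to the normalization of $\Omega_2$. For $m=m'=1$, Eq.~(\ref{Omega}) only asks that $4GH\neq3f$. In case (a) no relation between $m$ and $f$ is needed.

The equations preserve the determinant and trace conditions, so we describe $\tilde\gamma_{ij}$ and $\tilde A_{ij}$ by five free components each, namely those of $\log\tilde\gamma$ and $\tilde\gamma^{-1/2}\tilde A\tilde\gamma^{-1/2}$. The unknown is $u=(q,\pi)$, with $q=(\alpha,\phi,\tilde\gamma,\beta)$ and $\pi=(K,\tilde A,\tilde\Gamma,B)$; in case (a), $\beta$ and $B$ are omitted. Fix a bounded $\bar q(x)$ with $\partial\bar q\in H^\infty$, which may carry the $1/r$ tail of an asymptotically flat metric. Let $\X^s$ be the space with norm
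\[
\|u\|_s=\|q-\bar q\|_{H^s}+\|\pi\|_{H^{s-1}} .
\]
Differences $u-u'$ are measured in $H^s\times H^{s-1}$ with the same notation.

\medskip\noindent{\bf Theorem.} {\em Let $4-\sqrt{13}/2<s<5/2$, let $E>0$, and let ${\cal K}$ be a compact set of admissible values of $(q,y)$. There is $T>0$ such that the following holds, in both cases (a) and (b), for all data with $\|u_0\|_s\le E$ and initial values of $(q,y)$ in ${\cal K}$.
\begin{enumerate}
\item[(i)] There is a solution $u\in C([0,T];\X^s)$. It is controlled in the sense of Eq.~(\ref{control}) below, and it is the only controlled solution with these data. In particular $K_{ij}\in L^2_tL^\infty_x$.
\item[(ii)] The map $u_0\mapsto u$ is continuous from $\X^s$ to $C([0,T];\X^s)$, and $\sup_t\|u-u'\|_1\le C\|u_0-u_0'\|_1$.
\item[(iii)] If $u_0\in\X^{s'}$ with $s'>s$, then $u\in C([0,T];\X^{s'})$, with continuous dependence in that norm.
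\item[(iv)] The $L^2$ norm of $({\cal H},M_i,\partial_jC^i)$ is bounded by a constant times its initial value. Data that satisfy the constraints therefore give a solution of the vacuum Einstein equations.
\end{enumerate}}

All solutions in $C([0,T];\X^{s'})$ with $s'>5/2$ and values in a compact admissible set turn out to be controlled, so the uniqueness class contains the classical one.

\section{Characteristic fields}
\label{S:char}

A {\em coefficient} is a smooth function $c(q,y)$. Put $U=(\partial q,\pi)$, and let $J$ consist of $K$, $\tilde A$, $\partial\beta$, $B$ and the sources. Then $\dz q$ is linear in $J$, and
\begin{equation}
\dz U={\bf A}^k\partial_kU+Q .
\label{first}
\end{equation}
Here the ${\bf A}^k$ are coefficients, and each term of $Q$ is a coefficient times one or two factors taken from $U$ and the sources. The Fourier transform of $U$ lies in the space ${\cal V}(\xi)$ of vectors whose gradient part is $\xi\otimes\hat q$ for some $\hat q$. This space is invariant under ${\bf A}(\xi)={\bf A}^k\xi_k$. We claim three properties.

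\begin{enumerate}
\item[(S1)] There are finitely many linear forms $e_j(q,y,\xi)$, smooth and homogeneous of degree zero in $\xi\ne0$, and positive definite coefficients $c_j^{kl}$, such that $e_j{\bf A}(\xi)^2=c_j^{kl}\xi_k\xi_l\,e_j$ on ${\cal V}(\xi)$.
\item[(S2)] There are coefficients $\ell^i$ and fields $Z^i$ with $Z^i=\ell^iU$ initially and $\partial_i(\ell^iU)=\partial_iZ^i$ at all times. Each term of $\dz Z$ is a coefficient times a component of $J$, times at most one factor from $U$, $Z$ and the sources.
\item[(S3)] On ${\cal V}(\xi)$, the forms $e_j$ and $\xi_i\ell^i$ have no common zero other than $0$. The components of $U$ that occur in $J$ are smooth linear combinations of the $e_j$ alone.
\end{enumerate}

Let $n=\xi/|\xi|_\gamma$. In the variables of \cite{BeSa},
\[
\hat\varphi=i|\xi|_\gamma\hat\phi,\quad
\hat h=\tfrac i2|\xi|_\gamma e^{4\phi}\hat{\tilde\gamma},\quad
\hat a=i|\xi|_\gamma\hat\alpha/\alpha,\quad
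\hat b_s=i|\xi|_\gamma\gamma_{rs}\hat\beta^r/\alpha,\quad
\hat k=e^{4\phi}\hat{\tilde A},\quad
\hat\Gamma_s=\tilde\gamma_{rs}\hat{\tilde\Gamma}{}^r,\quad
\hat B_s=\gamma_{rs}\hat B^r,
\]
one has ${\bf A}(\xi)=\alpha|\xi|_\gamma{\bf P}$ on ${\cal V}(\xi)$. Composition with ${\bf P}$ acts on these forms by
\begin{gather*}
\hat\varphi\mapsto\tfrac16(\hat b_n-\hat K),\qquad
\hat a\mapsto-f\hat K,\qquad
\hat K\mapsto-\hat a,\qquad
\hat b_s\mapsto G\hat B_s,\\
\hat h_{rs}\mapsto-\hat k_{rs}+[n_{(r}\hat b_{s)}]^{TF},\qquad
\hat k_{rs}\mapsto-\hat h_{rs}+[n_{(r}\hat\Gamma_{s)}-n_rn_s(2\hat\varphi+\hat a)]^{TF},\\
\hat\Gamma_s\mapsto\hat b_s+\tfrac13n_s\hat b_n-\tfrac43n_s\hat K+2(m-1)\hat M_s,\qquad
\hat B_s\mapsto H\big[\hat b_s+\tfrac13n_s\hat b_n-\tfrac43n_s\hat K+2(m'-1)\hat M_s\big],
\end{gather*}
where $\hat M_s=\hat k_{ns}-\frac23n_s\hat K$. In case (a), set $\hat b=\hat B=0$. Applying these rules twice gives
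\[
\hat M_s\mapsto-\hat h_{ns}+\tfrac12\hat\Gamma_s+\tfrac16n_s\hat\Gamma_n-\tfrac43n_s\hat\varphi
\mapsto m\hat M_s+\tfrac{m-1}{3}n_s\hat M_n .
\]
Let $\perp$ denote the projection orthogonal to $n$, and $TT$ the transverse trace-free part. Using (\ref{Omega}), the forms
\[
\hat K,\qquad \hat M_n,\qquad \hat M_\perp,\qquad \hat k^{TT},\qquad
\hat b_\perp-\Omega_3\hat M_\perp,\qquad \hat b_n+\Omega_1\hat K-\Omega_2\hat M_n
\]
satisfy $e{\bf P}^2=\mu^2e$ with $\mu^2=f$, $(4m-1)/3$, $m$, $1$, $GH$, $4GH/3$, respectively. The last two occur only in case (b). We take as the $e_j$ their Cartesian components together with the compositions of these with ${\bf P}$. This gives (S1) with $c_j^{kl}=\alpha^2\mu_j^2\gamma^{kl}$. The $e_j$ determine $\hat K$, $\hat k$, $\hat b$ and $\hat B$, which is the second part of (S3).

For (S2), define
\[
Y^i=8m\tilde\gamma^{ij}\partial_j\phi+m\partial_j\tilde\gamma^{ij}-C^i,\qquad
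Y'_i=\partial_i\log\alpha-6f\partial_i\phi,\qquad
Y''^i=He^{-4\phi}(m'C^i-m\partial_j\tilde\gamma^{ij})-mB^i .
\]
Note that $\dz C^i=2\alpha m\tilde\gamma^{ij}M_j$. Up to terms of the type allowed in (S2), the evolution equations give $\dz Y'=0$ in case (a), $\dz Y''=0$ in case (b), and in both cases
\[
\dz Y^i=\partial_k\omega^{ik},\qquad \omega^{ik}=m(\tilde\gamma^{ij}\partial_j\beta^k-\tilde\gamma^{kj}\partial_j\beta^i).
\]
In case (a) the last term is itself of the allowed type. The relations in (S2) are then $\partial_jY=\partial_jZ$ and $\partial_jY'=\partial_jZ'$, with $Z=Y$ and $Z'=Y'$.

In case (b) we treat $Y''$ in the same way. For $Y$, write $\dz Y^i=\partial_k\omega^{ik}+Q^i$ and define $Z$ by $Z(0)=Y(0)$ and
\[
\dz Z^i=Q^i-(Y-Z)^i\partial_k\beta^k+(Y-Z)^k\partial_k\beta^i .
\]
Since $\omega^{ik}$ is antisymmetric, $\vartheta=\partial_i(Y-Z)^i$ obeys $\partial_t\vartheta=\partial_k(\beta^k\vartheta)$, and hence vanishes. This proves (S2).

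Finally, suppose all $e_j$ vanish on a vector in ${\cal V}(\xi)$. Then $\hat K,\hat k,\hat b,\hat a,\hat B$ are zero and $\hat h_{rs}=[n_{(r}\hat\Gamma_{s)}-2n_rn_s\hat\varphi]^{TF}$. The symbols of $Y,Y',Y''$ reduce to
\[
\hat Y_\perp=-m\hat\Gamma_\perp,\quad
\hat Y_n=\tfrac{4m-1}{3}(8\hat\varphi-\hat\Gamma_n),\quad
\hat Y'_n=-6f\hat\varphi,\quad
\hat Y''_\perp=Hm\hat\Gamma_\perp,\quad
\hat Y''_n=H\big[\tfrac43(m-m')(\hat\Gamma_n-2\hat\varphi)+m'\hat\Gamma_n\big].
\]
In case (a), $\hat Y=\hat Y'=0$ forces $\hat\varphi=\hat\Gamma=0$. In case (b), $\hat Y_n=0$ gives $\hat\Gamma_n=8\hat\varphi$, so that $\hat Y''_n=8Hm\hat\varphi$, and $\hat Y''=0$ gives the same conclusion. This proves (S3).

\section{Reduction to scalar wave equations}
\label{S:dyad}

\subsection{Controlled solutions}

Let $\sigma=(7-2s)/(11-2s)$, so that $1/3<\sigma<1/2$. The lower bound on $s$ in the theorem is equivalent to $\sigma/2<s-2$. We can therefore fix $p>2$ and $\varepsilon>0$ such that
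\begin{equation}
\theta:=\frac12-\frac{1-\sigma}{p}\qquad\hbox{satisfies}\qquad \frac16<\theta<\theta+\varepsilon<s-2 .
\label{theta}
\end{equation}

We write $\psi_\lambda=P_\lambda\psi$, $\lambda=1,2,4,\dots$, for the Littlewood-Paley pieces in space, and $\rho_\lambda(x)=\lambda^3(1+\lambda|x|)^{-5}$. Mixed norms $L^aL^b$ refer to $[0,T]\times\Real^3$ with $T\le1$. As $s>13/6$, we have $q\in C^{2/3}$ and $U\in H^1\cap L^9$. Hence, for every coefficient $c$,
\begin{equation}
|[P_\lambda,c]\psi|\lesssim\lambda^{-2/3}\rho_\lambda*|\psi|,\qquad \rho_\lambda*|U|\lesssim\lambda^{1/3}.
\label{holder}
\end{equation}

The normals to the slices are the curves $x(t,a)$ with $\dot x=-\beta$ and $x(0,a)=a$. If $\partial\beta\in L^1L^\infty$, their flow is bi-Lipschitz, and we define
\begin{equation}
\|\zeta\|_*=\big\|\sup_t|\zeta(t,x(t,a))|\big\|_{L^2(da)}\le\|\zeta(0)\|_{L^2}+C\|\dz\zeta\|_{L^1L^2}.
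\label{star}
\end{equation}

Consider a solution $u\in C([0,T];\X^s)$ with values in a compact admissible set ${\cal K}'$, with $Z\in L^\infty H^{s-1}$ as in (S2). We call it {\em controlled} if there are $\kappa\in L^2(0,T)$, $\kappa\geq1$, and $\zeta$ with $\|\zeta\|_*<\infty$ such that, for all $\nu$,
\begin{equation}
\nu^\varepsilon|J_\nu|\le\kappa(t),\qquad
\nu^\varepsilon(|U_\nu|+|Z_\nu|)\le\Lambda(t,x):=\big(\kappa^2+|\cdot|^{-2/3}*\zeta^2\big)^{1/2}.
\label{control}
\end{equation}
Its {\em size} is $\sup_t(\|u\|_s+\|Z\|_{H^{s-1}})+\|\kappa\|_{L^2}+\|\zeta\|_*$. Constants in $\lesssim$ and constants $C$ may depend on the size and on ${\cal K}'$. Constants $C_0$ depend on ${\cal K}'$ but not on the size. Coefficients are cut off outside a neighborhood of ${\cal K}'$.

Let $\Theta$ denote any coefficient times a component of $U$, of $Z$ or of a source; an example is $\partial c$. The Hardy-Littlewood maximal function of $|x|^{-2/3}$ is at most a multiple of $|x|^{-2/3}$, so the same holds for $\Lambda$. In particular $\rho_\lambda*\Lambda\lesssim\Lambda$. With (\ref{holder}) this gives
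\begin{equation}
|\partial\beta|+|\dz c|\lesssim\kappa,\qquad
|\Theta_\nu|\lesssim\nu^{-\varepsilon}\Lambda,\qquad
|c(x)-c(x')|\lesssim|x-x'|\,\big(\Lambda(x)+\Lambda(x')\big).
\label{basic}
\end{equation}
Also $|c_\nu|\lesssim\nu^{-1-\varepsilon}\Lambda$ for $\nu\geq2$.

Call a Lipschitz curve $x_0(t)$ {\em slow} if $|\dot x_0+\beta(t,x_0)|\le\eta_0$, where $\eta_0>0$ is a small constant fixed in Lemma 2. Define
\begin{align*}
\|V\|_S&=\|V\|_{L^\infty L^2}+\sup_{x_0\ \rm slow}\big\||x-x_0(t)|^{-1/3}V\big\|_{L^2L^2},\\
\|F\|_{N_\lambda}&=\inf\big\{\|g\|_{L^2L^2}:\ |F|\le\rho_\lambda*(\Lambda g)+\Lambda\,\rho_\lambda*g\big\}.
\end{align*}
The estimate that replaces a Lipschitz bound is
\begin{equation}
\|\Lambda V\|_{L^2L^2}+\|\Lambda\,\rho_\lambda*|V|\|_{L^2L^2}\lesssim\|V\|_S .
\label{key}
\end{equation}
To prove it, write
\[
\iint(|\cdot|^{-2/3}*\zeta^2)|V|^2dx\,dt=\iint\zeta(t,x')^2\int|x-x'|^{-2/3}|V(t,x)|^2dx\,dx'dt ,
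\]
substitute $x'=x(t,a)$, and bound $\zeta$ by its supremum along each normal. The result is at most $C\|\zeta\|_*^2\|V\|_S^2$. The second term in (\ref{key}) reduces to the first because $\rho_\lambda*\Lambda^2\lesssim\Lambda^2$.

Since $\rho_\lambda*\Lambda^2\lesssim\kappa^2+\lambda^{2/3}$, the Cauchy-Schwarz inequality also gives
\begin{equation}
\iint|F|\,\rho_\lambda*|V|\lesssim\|F\|_{N_\lambda}\|V\|_S,\qquad
\|F\|_{L^1L^2}\lesssim\lambda^{1/3}\|F\|_{N_\lambda},\qquad
\|\Lambda\,\rho_\lambda*|\psi|\|_{L^2L^2}\lesssim\lambda^{1/3}\|\psi\|_{L^\infty L^2}.
\label{dual}
\end{equation}
These statements remain true if $\Lambda^2$ is enlarged by finitely many terms of the same form, with $\|\zeta\|_*$ measured along any bi-Lipschitz flow of slow curves.

\subsection{Wave fields}

For $\lambda\ge2$ and a symbol $a(q,y,\xi)$ with compact support in $\xi\neq0$, let
\[
\Op(a)\psi(x)=(2\pi)^{-3}\iint e^{i(x-x')\cdot\xi}a\big(q(x'),y(x'),\xi/\lambda\big)\psi(x')\,dx'd\xi .
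\]
The output has frequency $\sim\lambda$. The kernel is bounded by $C_0\rho_\lambda(x-x')$ and decays rapidly. The identities $\partial_k\Op(a)=\lambda\Op(i\xi_ka)$ and $\Op(a)c=\Op(ac)$ are exact.

The kernels of $c\,\Op(a)-\Op(ca)$ and $\Op(a)\Op(a')-\Op(aa')$ contain the difference of a coefficient at two points. Estimating this difference by H\"older continuity, or by (\ref{basic}), shows that either operator ${\cal E}$ satisfies
\begin{equation}
|{\cal E}\psi|\lesssim\lambda^{-2/3}\rho_\lambda*|\psi|,\qquad
\|{\cal E}\psi\|_{N_\lambda}\lesssim\lambda^{-1}\|\psi\|_{L^2L^2}.
\label{errors}
\end{equation}
The orthogonal projection onto ${\cal V}(\xi)$ is a Fourier multiplier that fixes $U_\lambda$. So a symbol that vanishes on ${\cal V}(\xi)$ produces only such an error when applied to $U_\lambda$.

Multiply the $e_j$ by a cutoff equal to one on the support of the symbol of $P_\lambda$, rescaled to $|\xi|\sim1$. Define
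\[
v_{j\lambda}=\lambda^{-1}\Op(e_j)U_\lambda,\qquad
w_{j\lambda}=\Op\big(ie_j{\bf A}(\xi)\big)U_\lambda,\qquad
V_{j\lambda}=(\partial v_{j\lambda},w_{j\lambda}),\qquad
R_\lambda=\dz U_\lambda-{\bf A}^k\partial_kU_\lambda .
\]
Integration by parts in $x'$, together with (\ref{basic}) and (\ref{errors}), gives for any symbol $a$
\[
\dz\Op(a)U_\lambda=\lambda\Op\big(ia{\bf A}(\xi)\big)U_\lambda+\Op(a)R_\lambda+\hbox{error},\qquad
\|\hbox{error}\|_{N_\lambda}\lesssim\|U_\lambda\|_{L^2L^2}.
\]
Apply this with $a=e_j$, $i\xi_ke_j$ and $ie_j{\bf A}(\xi)$, and use (S1). Dropping the indices $j,\lambda$, we obtain
\begin{equation}
\dz v=w+F_1,\qquad \dz w=\partial_k(c^{kl}\partial_lv)+F_2,
\label{wave}
\end{equation}
where $F=(\lambda F_1,\partial F_1,F_2)$ obeys
\begin{equation}
\|F\|_{N_\lambda}\lesssim\|U_\lambda\|_{L^2L^2}+\|R_\lambda\|_{N_\lambda}.
\label{source}
\end{equation}

To recover $U_\lambda$, note that by (S3) the map $(e_j,\xi_i\ell^i)$ has a smooth left inverse on ${\cal V}(\xi)$. By (S2),
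\[
\partial_i(\ell^iU_\lambda)=\partial_iZ^i_\lambda-\partial_i[P_\lambda,\ell^i]U .
\]
Quantizing the left inverse and using (\ref{errors}) yields
\begin{align}
|U_\lambda|&\le\rho_\lambda*\Big(C_0\lambda\sum_j|v_{j\lambda}|+C_0|Z_\lambda|+C\lambda^{-2/3}|U_\lambda|+C|[P_\lambda,\ell]U|\Big),
\label{recU}\\
|J_\lambda|&\lesssim\rho_\lambda*\Big(\lambda\sum_j|v_{j\lambda}|+\lambda^{-2/3}|U_\lambda|\Big).
\label{recJ}
\end{align}
The second bound concerns the components of $J$ other than the sources. By (\ref{key}) and (\ref{dual}) it implies
\begin{equation}
\|\Lambda\,\rho_\lambda*|J_\lambda|\|_{L^2L^2}\lesssim\sum_j\|V_{j\lambda}\|_S+\lambda^{-1/3}\|U_\lambda\|_{L^\infty L^2}.
\label{JS}
\end{equation}
For $\lambda=1$, and for the sources, the last inequality in (\ref{dual}) serves instead. Equations (\ref{wave})--(\ref{JS}) are linear statements. They hold for any field in place of $U$ that has a curl-free gradient part and satisfies a relation as in (S2).

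\medskip\noindent{\bf Lemma 1.} {\em For $\psi\in L^2L^2$,
\begin{equation}
\sum_\lambda\Big(\|P_\lambda(\Theta\psi)\|_{N_\lambda}^2+\|[P_\lambda,c]\partial\psi\|_{N_\lambda}^2\Big)\lesssim\|\psi\|_{L^2L^2}^2,
\qquad
\|\Theta\psi\|_{L^2L^2}^2\lesssim\sum_\nu\|\Lambda\psi_\nu\|_{L^2L^2}^2 .
\label{prod}
\end{equation}
Moreover $\|R_\lambda\|_{N_\lambda}\lesssim\sum_{\nu\gtrsim\lambda}\|\Theta_\nu\|_{L^2L^2}$, where the right side is summed over finitely many fields $\Theta$, including $U$.}

\medskip\noindent{\em Proof.} Split $\psi=\sum\psi_\nu$. For $\nu\sim\lambda$, the bounds $|\Theta|\lesssim\Lambda$ and (\ref{basic}) give the contribution $\|\psi_\nu\|_{L^2L^2}$ to both $N_\lambda$ norms. Otherwise only the frequencies $\sim\max(\lambda,\nu)$ of $\Theta$ or $c$ contribute, and (\ref{basic}) gives an additional factor $\max(\lambda,\nu)^{-\varepsilon}$. This is square summable and proves the first inequality.

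For the second, the products $\Theta_{\ll\nu}\psi_\nu$ have frequency $\sim\nu$ and are almost orthogonal, while $|\Theta_{\gtrsim\nu}|\lesssim\nu^{-\varepsilon}\Lambda$.

Finally, $R_\lambda=P_\lambda Q+[P_\lambda,{\bf A}^k+\beta^k]\partial_kU$. Argue as before for the pieces $U_\nu$ with $\nu\gtrsim\lambda$. For the remaining ones use $|U_{\ll\lambda}|+\lambda^{-1}|\partial U_{\ll\lambda}|\lesssim\Lambda$, and put the other factor, which has frequency $\sim\lambda$, into $g$. Terms of $Q$ with a single factor are covered because $\Lambda\geq1$. $\Box$

\section{Estimates for the wave fields}
\label{S:wave}

We need one external estimate, due to Tataru \cite{Tataru}. Let $g^{\mu\nu}$ be Lorentzian on $I\times\Real^3$, with $g$ and $g^{-1}$ bounded and uniformly spacelike slices. Assume $|I|\,\|\partial_{t,x}^2g\|_{L^1(I;L^\infty)}\lesssim1$. Then the Strichartz estimates hold on $I$ without loss. Combined with Bernstein's inequality, they give for $2<p<\infty$
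\begin{equation}
\|P_\lambda\psi\|_{L^pL^\infty}\lesssim\lambda^{\frac12-\frac1p}
\big(\|\partial_{t,x}\psi\|_{L^\infty L^2}+\|\partial_\mu(g^{\mu\nu}\partial_\nu\psi)\|_{L^1L^2}\big).
\label{tataru}
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\em Let the coefficients in (\ref{wave}) come from a controlled solution, and let $v,w$ have frequency $\sim\lambda$. If $T$ is small in terms of the size, then $V=(\partial v,w)$ satisfies
\begin{align}
\|V\|_{L^\infty L^2}&\le C_0\|V(0)\|_{L^2}+C\|F\|_{N_\lambda},\label{energy}\\
\|V\|_S+\lambda^{-\theta}\|v\|_{L^pL^\infty}&\lesssim\|V(0)\|_{L^2}+\|F\|_{N_\lambda}.\label{strich}
\end{align}}

\noindent{\em Proof.} We may take $v,w$ real. They are smooth in $x$, and $\lambda|v|+|V|+\lambda^{-1}|\partial V|\lesssim\rho_\lambda*|V|$.

{\em Energy.} Differentiate $\int(w^2+c^{kl}\partial_kv\partial_lv)dx$. Only $\dz c^{kl}$ and $\partial\beta$ appear, and both are $O(\kappa)$. For small $T$, (\ref{dual}) gives
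\begin{equation}
\|V\|_{L^\infty L^2}^2\le C_0\|V(0)\|^2_{L^2}+C\|F\|_{N_\lambda}\|V\|_S .
\label{en0}
\end{equation}

{\em Local energy.} Fix a slow curve $x_0$, and let $L$ be the inverse square root of the matrix $c^{kl}(0,x_0(0))$. Put $z=L(x-x_0(t))$ and $r=|z|$. In these coordinates $\dz=\partial_t-b\cdot\partial$ with $b=L(\beta+\dot x_0)$, and $c^{kl}$ becomes $\delta^{kl}+h^{kl}$. We have $|\partial b|\lesssim\kappa$ and $|\partial h|\lesssim\Lambda$. The coefficients are uniformly continuous in $(t,x)$. So $|b|+|h|\le C_0\eta_0$ on $r\le2r_0$ if $r_0$ and $T$ are small.

Let $\chi$ be a radial cutoff equal to one for $r\le r_0$ and supported in $r\le2r_0$. Set
\[
\bar r=r+\lambda^{-1},\qquad k=\chi\,\bar r^{-2/3},\qquad
{\cal M}=k\,(z\cdot\partial+1),\qquad I(t)=\int w\,{\cal M}v\,dz .
\]
Then $|{\cal M}v|\lesssim\rho_\lambda*|V|$ and $|I|\lesssim\|V\|^2_{L^2}$. For $b=h=F=0$, integration by parts gives
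\[
\dot I=-\int\Big[\tfrac12(rk)'(w^2+v_r^2)+\big(k-\tfrac12(rk)'\big)(|\partial v|^2-v_r^2)-\tfrac12(\Delta k)v^2\Big]dz .
\]
Terms in which $\chi$ is differentiated are $O(\|V\|_{L^2}^2)$. Omitting them, we have $k/3\le(rk)'\le k$ and $-\Delta k\ge\frac29k/\bar r^2$. The integrand is therefore at least $\frac19k(|V|^2+v^2/\bar r^2)$.

The terms with $b$ contribute $\int w\,([{\cal M},b\cdot\partial]v-(\partial\cdot b){\cal M}v)\,dz$. The terms with $h$ contribute $-\int h^{kl}\partial_lv\,\partial_k{\cal M}v\,dz$, whose part with second derivatives of $v$ equals $\frac12\int\partial_i(kz^ih^{kl})\partial_kv\partial_lv\,dz$. Now $|kz|\lesssim1$, while $|\partial(kz)|+\bar r|\partial k|\le C_0k$ apart from derivatives of $\chi$. Together these contributions are thus bounded by
\[
C_0\eta_0\int k\,(|V|^2+v^2/\bar r^2)\,dz+C\int\Lambda|V|\,\rho_\lambda*|V|\,dz .
\]
We fix $\eta_0$ so that the first term is absorbed. By (\ref{key}), the time integral of the second is $O(T^{1/2}\|V\|_S^2)$. The source contributes $\int(F_2{\cal M}v+w{\cal M}F_1)dz$, which is covered by (\ref{dual}).

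Since $|V|^2\lesssim\rho_\lambda*|V|^2$, the weights $r^{-2/3}$ and $\bar r^{-2/3}$ give equivalent integrals. Integrating $\dot I$ and taking the supremum over slow curves, we find
\[
\|V\|_S^2\lesssim\|V\|_{L^\infty L^2}^2+T^{1/2}\|V\|_S^2+\|F\|_{N_\lambda}\|V\|_S .
\]
The left side is finite by frequency localization. With (\ref{en0}), this proves the bound on $\|V\|_S$ and then (\ref{energy}).

{\em Strichartz estimate.} We smooth the coefficients and subdivide time, as in \cite{BC,Tataru}. Let ${\cal A}$ be the right side of (\ref{strich}), and let $\tau=\lambda^{\sigma-1}$. Extend $\beta$ and $c^{kl}$ as constants in $t$ beyond $[0,T]$. Convolve them with a nonnegative mollifier of width $\tau$ in $(t,x)$, and denote the results by $\beta^\tau$ and $c^\tau$.

Their first derivatives lie in $L^\infty_t(L^{6/(5-2s)}+L^\infty)$ before smoothing. Hence the second derivatives after smoothing are $O(\tau^{s-7/2})$, and $\tau^{s-7/2}=\lambda^{2\sigma}$ by the definition of $\sigma$. The first derivatives are $O(\tau^{s-5/2})$, hence $O(\lambda^\sigma)$.

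We also have the pointwise bound
\begin{equation}
|c-c^\tau|+\tau|\partial c^\tau|\lesssim\tau\,(\Lambda+\kappa^\tau),\qquad
\kappa^\tau(t)=\tau^{-1}\int_{[0,T]\cap[t-\tau,t+\tau]}\kappa\,dt',
\label{moll}
\end{equation}
and the same for $\beta$. To see this, move each point in the support of the mollifier along its normal to the time $t$. This changes $c$ by $O(\tau\kappa^\tau)$. Then use (\ref{basic}) at time $t$. The resulting average of $\Lambda$ over a ball of radius $O(\tau)$ about $x$ is $O(\Lambda(t,x))$.

Now write (\ref{wave}) with the smoothed coefficients and a new source $F^\tau$. By (\ref{dual}), (\ref{moll}) and (\ref{key}),
\[
\|F^\tau\|_{L^1L^2}\lesssim\lambda^{1/3}\|F\|_{N_\lambda}+\lambda\tau\|V\|_S\lesssim\lambda^\sigma{\cal A}.
\]
Divide $[0,T]$ into $O(\lambda^\sigma)$ intervals of length at most $\lambda^{-\sigma}$, on each of which $\|F^\tau\|_{L^1L^2}\lesssim{\cal A}$.

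Solutions of the homogeneous smoothed system satisfy $\partial_\mu(g^{\mu\nu}\partial_\nu v)=(\partial\cdot\beta^\tau)w$, where $g^{00}=-1$, $g^{0k}=\beta^{\tau k}$ and $g^{kl}=c^{\tau kl}-\beta^{\tau k}\beta^{\tau l}$. On each interval their energy is uniformly bounded and (\ref{tataru}) applies. By Duhamel's formula, $\|v\|_{L^pL^\infty}\lesssim\lambda^{1/2-1/p}{\cal A}$ on each interval. Summing the $p$-th powers costs $\lambda^{\sigma/p}$, which gives $\lambda^\theta{\cal A}$. $\Box$

\section{A priori bounds}
\label{S:apriori}

Consider a smooth solution, that is, one in $C([0,T];\X^r)$ for all $r$. Suppose it is controlled with a given size. For $r\ge s-1$ set
\[
E_r(t)=1+\|u(t)\|_{r+1}+\|Z(t)\|_{H^r},\qquad E_r=\sup_tE_r(t),\qquad
{\cal Z}_r^2=\sum_\lambda\lambda^{2r}\|Z_\lambda\|_*^2 .
\]
Constants may now depend on $r$. Moser's inequality and (\ref{holder}) give $\|\Theta\|_{H^r}\lesssim E_r$. By (\ref{source}) and Lemma 1,
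\[
\sum_{j,\lambda}\lambda^{2r}\|F\|_{N_\lambda}^2\lesssim TE_r^2 .
\]
Lemma 2 therefore yields
\begin{align}
\Big(\sum_{j,\lambda}\lambda^{2r}\|V_{j\lambda}\|_{L^\infty L^2}^2\Big)^{1/2}&\le C_0E_r(0)+CT^{1/2}E_r,\label{ap1}\\
\Big(\sum_{j,\lambda}\lambda^{2r}\big(\|V_{j\lambda}\|_S^2+\lambda^{-2\theta}\|v_{j\lambda}\|^2_{L^pL^\infty}\big)\Big)^{1/2}&\lesssim E_r .\label{ap2}
\end{align}

For the zero speed fields it is essential that each quadratic term in $\dz Z$ contains a factor $J$. We have $\dz Z_\lambda=P_\lambda\dz Z+[P_\lambda,\beta^k]\partial_kZ$. In a product $J\Theta$, or in the commutator, the pieces of $\Theta$ or $Z$ with frequency $\nu\gtrsim\lambda$ are multiplied by $O(\kappa)$. The pieces with $\nu\ll\lambda$ add up to $O(\Lambda)$ and multiply a piece of $J$ with frequency $\sim\lambda$. Thus
\[
\|\dz Z_\lambda\|_{L^1L^2}\lesssim\sum_{\nu\gtrsim\lambda}\|\Theta_\nu\|_{L^2L^2}
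+T^{1/2}\sum_{\nu\sim\lambda}\|\Lambda\,\rho_\nu*|J_\nu|\|_{L^2L^2}.
\]
By (\ref{star}), (\ref{JS}) and (\ref{ap2}),
\begin{equation}
{\cal Z}_r\le C_0E_r(0)+CT^{1/2}E_r .
\label{ap3}
\end{equation}

The same splitting, with (\ref{holder}) in place of (\ref{basic}), gives
\[
\|[P_\lambda,\ell]U\|_{L^2}\lesssim\lambda^{-2/3}\sum_{\nu\gtrsim\lambda}\big(\|U_\nu\|_{L^2}+\|(\partial\ell)_\nu\|_{L^2}\big).
\]
We use (\ref{recU}) for $\lambda>\lambda_0$. For $\lambda\le\lambda_0$, and for $\|q-\bar q\|_{L^2}$, we use $\|\partial_tU\|_{L^2}+\|\partial_tq\|_{L^2}\lesssim1$. With (\ref{ap1}) and (\ref{ap3}) this gives
\[
E_r+{\cal Z}_r\le C_0E_r(0)+C\big(T^{1/2}+\lambda_0^{-2/3}+\lambda_0^rT\big)E_r .
\]
Choosing first $\lambda_0$ large and then $T$ small, we conclude that
\begin{equation}
E_r+{\cal Z}_r\le2C_0E_r(0).
\label{ap}
\end{equation}

We now remove the assumption on the size. Take smooth data as in the theorem, and let ${\cal K}'$ be a compact admissible neighborhood of ${\cal K}$. Put
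\[
\kappa_0(t)=\sum_{j,\nu}\nu^{1+\varepsilon}\|v_{j\nu}(t)\|_{L^\infty},\qquad
\zeta_0=\sum_\nu\nu^{7/6+\varepsilon}|Z_\nu| .
\]
Let $E'$ be a bound for $E_{s-1}(0)$ in terms of $E$ and ${\cal K}$. Assume that on $[0,T]$ the solution takes values in ${\cal K}'$ and
\begin{equation}
E_{s-1}+{\cal Z}_{s-1}\le4C_0E',\qquad \|\kappa_0\|_{L^2}\le1 .
\label{boot}
\end{equation}
Then $\|\zeta_0\|_*\lesssim1$, since $7/6+\varepsilon<s-1$. From $\rho_\nu\le\nu^{7/3}|x|^{-2/3}$ we get
\[
\nu^\varepsilon\rho_\nu*|Z_\nu|\lesssim\big(|\cdot|^{-2/3}*\zeta_0^2\big)^{1/2}.
\]
The error terms in (\ref{recU}) and (\ref{recJ}) are $O(\nu^{-1/3})$ by (\ref{holder}). Hence (\ref{control}) holds with $\kappa=C(1+\kappa_0)$ and $\zeta=C\zeta_0$, and the size depends only on $E'$ and ${\cal K}'$.

For small $T$, (\ref{ap}) improves the first bound in (\ref{boot}) by a factor of two. By (\ref{ap2}) and (\ref{theta}),
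\[
\|\kappa_0\|_{L^2}\le T^{\frac12-\frac1p}\|\kappa_0\|_{L^p}\lesssim T^{\frac12-\frac1p}\sum_\nu\nu^{\theta+\varepsilon+2-s},
\]
and the sum converges. This improves the second bound. Since $|\dz q|\lesssim\kappa$ and $q\in C^{2/3}$, the values stay in the interior of ${\cal K}'$.

By continuity, (\ref{boot}) holds up to a time $T(E,{\cal K})$, as long as the smooth solution exists. For larger $r$, applying (\ref{ap}) on finitely many subintervals gives
\begin{equation}
\sup_{t\le T}\|u(t)\|_{r+1}\le C_r\big(1+\|u_0\|_{r+1}\big).
\label{tame}
\end{equation}

\section{Differences of solutions}
\label{S:diff}

\noindent{\bf Lemma 3.} {\em Two controlled solutions satisfy $\sup_t(\|u-u'\|_1+\|Z-Z'\|_{L^2})\lesssim\|u_0-u_0'\|_1$.}

\medskip\noindent{\em Proof.} In this proof primes refer to the second solution and $\delta$ to differences. Operators are built from the first solution. We may assume the initial difference is small, since otherwise the claim is trivial. By interpolation it is then small in $L^\infty$. On a time interval depending only on the sizes we have $|\delta\beta|\le\eta_0$, so the normals of the second solution are slow for the first. It suffices to prove the estimate on such an interval, with right side $D_0=\|\delta u(0)\|_1+\|\delta Z(0)\|_{L^2}$, and to iterate.

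Let $v_{j\lambda}$, $V_{j\lambda}$ now be the wave fields of $\delta U$. Define the finite number
\[
D=\sup_t\|\delta u\|_1+\|\delta Z\|_*+\Big(\sum_{j,\lambda}\|V_{j\lambda}\|_S^2\Big)^{1/2}+\sup_{j,\lambda}\lambda^{-\theta}\|v_{j\lambda}\|_{L^2L^\infty},
\]
which we may assume is positive. With ${\bf B}^k={\bf A}^k+\beta^k$,
\[
\dz\delta U={\bf A}^k\partial_k\delta U+\delta{\bf B}^k\partial_kU'+\delta Q,\qquad
\partial_i(\ell^i\delta U)=\partial_i(\delta Z^i-\delta\ell^i\,U').
\]

{\em Pointwise bounds.} For $\nu\ge2$ we have $|\delta q_\nu|\lesssim\nu^{-1}\rho_\nu*|\delta U_\nu|$. Insert (\ref{recU}), and use $\|\delta\ell\,U'\|_{L^{18/5}}\lesssim\|\delta q\|_{L^6}\|U'\|_{L^9}$ and Bernstein's inequality. This gives
\[
|\delta q_\nu|\lesssim D+\sum_j\|v_{j\nu}\|_{L^\infty}+\nu^{1/6}\big(|\cdot|^{-2/3}*|\delta Z|^2\big)^{1/2}.
\]
For $\delta\beta_\nu$ the last term is absent, by (\ref{recJ}). For $\nu=1$ the bound $D$ suffices.

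Write $\delta{\bf B}=c\,\delta q$ with $c\in C^{2/3}$. By (\ref{holder}), $\|[P_\nu,c]\delta q\|_{L^\infty}\lesssim\nu^{-1/6}\|\delta q\|_{L^6}$, so $\delta{\bf B}_\nu$ obeys the same bound as $\delta q_\nu$. Put
\[
\kappa_1=1+D^{-1}\sum_{j,\nu}\nu^{-\theta-\varepsilon}\|v_{j\nu}\|_{L^\infty},
\]
which is $O(1)$ in $L^2$. Enlarge $\Lambda^2$ by $\Lambda'^2+\kappa_1^2+D^{-2}|\cdot|^{-2/3}*|\delta Z|^2$. This keeps the size bounded, and we obtain
\begin{equation}
|\delta{\bf B}_{\le\nu}|\lesssim\nu^{\theta+\varepsilon}D\Lambda,\qquad
|\delta\beta_{\le\nu}|\lesssim\nu^{\theta+\varepsilon}D\kappa_1 .
\label{low}
\end{equation}

{\em Wave fields.} We have $\delta Q=\Theta\,\delta U+O(|\delta q|(|U'|+|\hbox{sources}|)(1+|U'|+|\hbox{sources}|))$, and the last term is $O(D)$ in $L^2$. So $P_\lambda\delta Q$ and $[P_\lambda,{\bf B}^k]\partial_k\delta U$ are $O(T^{1/2}D)$ in $\ell^2_\lambda N_\lambda$, by Lemma 1. For the remaining term, split
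\[
\delta{\bf B}\,\partial U'=\sum_\nu\delta{\bf B}_{\ll\nu}\,\partial U'_\nu+\sum_\nu\delta{\bf B}_\nu\,\partial U'_{\lesssim\nu}.
\]
In the first sum only $\nu\sim\lambda$ contributes to $P_\lambda$. We use (\ref{low}) and $\|\partial U'_\nu\|_{L^2}\lesssim\nu^{2-s}$. In the second only $\nu\gtrsim\lambda$ contributes. We use $|\partial U'_{\lesssim\nu}|\lesssim\nu^{1-\varepsilon}\Lambda$ and $\|\delta{\bf B}\|_{H^1}\lesssim D$. Thus
\[
\|P_\lambda(\delta{\bf B}\,\partial U')\|_{N_\lambda}\lesssim T^{1/2}D\,\big(\lambda^{\theta+\varepsilon+2-s}+\lambda^{-\varepsilon}\big),
\]
which is square summable by (\ref{theta}). By Lemma 2, the last two terms of $D$ are $O(D_0+T^{1/2}D)$.

{\em Zero speed fields.} The equation for $\delta Z$ reads
\[
\dz\delta Z=\delta\beta\cdot\partial Z'+\Theta\,\delta J+{\cal R},\qquad \|{\cal R}\|_{L^2}\lesssim\kappa D ,
\]
where ${\cal R}$ collects the terms in which the factor $J$ is not the one varied, and the terms linear in $J$. By (\ref{JS}), $\sum_\nu\|\Lambda\,\rho_\nu*|\delta J_\nu|\|_{L^2L^2}^2\lesssim D^2$. Lemma 1 then gives $\|\Theta\,\delta J\|_{L^2L^2}\lesssim D$.

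Split $\delta\beta\cdot\partial Z'$ as above. By (\ref{low}), the first sum is $O(\kappa_1D)$ in $L^2$. The second is bounded pointwise by a multiple of
\[
\Lambda\,\rho_1*|\delta\beta|+\Lambda\sum_{\nu\geq2}\nu^{-\varepsilon}\rho_\nu*|\delta J_\nu| ,
\]
which is $O(D)$ in $L^2L^2$. Hence (\ref{star}) gives $\|\delta Z\|_*\lesssim D_0+T^{1/2}D$.

{\em Conclusion.} The equations and Sobolev's inequality give $\|\partial_t\delta q\|_{L^2}+\|\partial_t\delta U\|_{H^{-1}}\lesssim D$. Therefore
\[
\|\delta q\|_{L^2}\lesssim D_0+TD,\qquad \|P_{\le\lambda_0}\delta U\|_{L^2}\lesssim D_0+\lambda_0TD .
\]
For $\lambda>\lambda_0$ we use (\ref{recU}), together with
\[
\|\delta\ell\,U'\|_{L^2}\lesssim\|\delta q\|_{L^{18/7}}\lesssim\|\delta q\|_{L^2}^{2/3}\|\delta q\|_{L^6}^{1/3}.
\]
Altogether,
\[
D\lesssim D_0+\big(T^{1/2}+\lambda_0^{-2/3}+\lambda_0T\big)D+(D_0+TD)^{2/3}D^{1/3}.
\]
Young's inequality, with $\lambda_0$ large and then $T$ small, gives $D\lesssim D_0$. $\Box$

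\section{Well posedness and propagation of the constraints}
\label{S:proof}

For smooth data we use the classical theory \cite{BeSa,NOR,Taylor}. If the pseudo-differential reduction has a smooth symmetrizer, there is a unique local smooth solution. It continues as long as its values stay in a compact admissible set and a sufficiently high Sobolev norm stays bounded.

Here a symmetrizer is $\sum_j(\mu_j^2|e_j\hat U|^2+|e_j{\bf P}\hat U|^2)+|n_i\ell^i\hat U|^2$. It is positive by (S3), and the computation behind (S2) shows that $n_i\ell^i{\bf P}=0$. By section \ref{S:apriori}, smooth solutions therefore exist on $[0,T(E,{\cal K})]$ and are controlled with uniform size.

For rough data we use frequency envelopes, as in \cite{IT}. Let $u_0^n$ be obtained by truncating $(q_0-\bar q,\pi_0)$ at frequency $2^n$. For large $n$ these data satisfy the hypotheses with a slightly larger $E$ and ${\cal K}$. Let $u^n$ be their solutions, and put
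\[
\epsilon_n=2^{-n/2}+\sum_k2^{-|n-k|/2}\,\|P_{2^k}(q_0-\bar q,\pi_0)\|_{H^s\times H^{s-1}} .
\]
This sequence is square summable. By (\ref{tame}) and Lemma 3,
\[
\sup_t\|u^n\|_{s+1}\lesssim2^n\epsilon_n,\qquad \sup_t\|u^{n+1}-u^n\|_1\lesssim2^{-(s-1)n}\epsilon_n .
\]
It follows that $\sup_t\|P_{2^k}(u^{n+1}-u^n)\|_s\lesssim2^{-|n-k|}\epsilon_n$. Hence $u^n$ converges in $C([0,T];\X^s)$ to a solution $u$, with
\begin{equation}
\sup_t\|u-u^n\|_s^2\lesssim\sum_{k\ge n}\epsilon_k^2 .
\label{tail}
\end{equation}
By Lemma 3, $Z^n$ converges in $L^\infty L^2$. So each $v^n_{j\nu}$ and $Z^n_\nu$ converges uniformly, and so do the normals. By Fatou's lemma the bounds (\ref{boot}) pass to the limit, and $u$ is controlled.

Lemma 3 gives uniqueness and the Lipschitz bound. If a sequence of data converges in $\X^s$, the tails in (\ref{tail}) are uniformly small. For fixed $n$, the corresponding $u^n$ converge in $\X^1$ and are bounded in $\X^{s+1}$, so they converge in $\X^s$. This proves (i) and (ii). Repeating the argument with $s'$ in the definition of $\epsilon_n$ proves (iii).

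Solutions in $C([0,T];\X^{s'})$, $s'>5/2$, satisfy (\ref{control}) with $\zeta=0$, provided $\varepsilon$ is chosen below $s'-5/2$. This choice is harmless, since decreasing $\varepsilon$ only weakens (\ref{control}).

It remains to prove (iv). Let $W=({\cal H},M_i,\partial_jC^i)$. For smooth solutions, the Bianchi identities give the linear system \cite{BeSa}
\[
\dz{\cal H}=-\alpha D^jM_j+\Theta M+cJW,\qquad
\dz M_j=\tfrac\alpha3\partial_j{\cal H}+\alpha D^i\big[\tilde\gamma_{k(i}\partial_{j)}C^k\big]^{TF}+\Theta W,\qquad
\dz C^k=2\alpha m\tilde\gamma^{kl}M_l,
\]
where we have displayed only the form of the lower order terms. With $\hat C_j$ the Fourier transform of $C^k$, multiplied by $i|\xi|_\gamma\tilde\gamma_{jk}$, its symbol acts by
\[
\hat{\cal H}\mapsto-\hat M_n,\qquad
\hat M_j\mapsto\tfrac13n_j\hat{\cal H}+\tfrac12\hat C_j+\tfrac16n_j\hat C_n,\qquad
\hat C_j\mapsto2m\hat M_j .
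\]
Thus $\hat M_\perp$, $\hat M_n$ and their images satisfy (S1), with squared speeds $m$ and $(4m-1)/3$. The remaining field
\[
X={\cal H}+\frac{e^{-4\phi}}{2m}\partial_kC^k\qquad\hbox{obeys}\qquad \dz X=\Theta M+cJW .
\]
If all these forms vanish, then $\hat C_\perp=0$ and $(4m-1)\hat C_n=0$, so $\hat W=0$. Therefore (\ref{wave})--(\ref{JS}) apply with $(W,M,X)$ in place of $(U,J,Z)$.

Let ${\cal D}=\|W\|_{L^\infty L^2}+(\sum\|V_{j\lambda}\|_S^2)^{1/2}$, with the wave fields of $W$. Lemmas 1 and 2 bound the second term by $C(\|W(0)\|_{L^2}+T^{1/2}{\cal D})$. Lemma 1 and (\ref{JS}) give $\|\Theta M\|_{L^2L^2}\lesssim{\cal D}$, so $\|X\|_*$ has the same bound. Treating high and low frequencies as at the end of Lemma 3, we get ${\cal D}\lesssim\|W(0)\|_{L^2}$ on short intervals, and by iteration on $[0,T]$.

The constants are uniform for the solutions $u^n$, and $W$ depends continuously in $L^2$ on $u\in\X^s$. So the bound passes to the limit. If $W(0)=0$, then ${\cal H}$ and $M_i$ vanish for all times, and so does $C^i$ because it is square integrable. The evolution equations then state that the spacetime Ricci tensor vanishes as a distribution. This completes the proof of the theorem.

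\section{Conclusion}

The Cauchy problem for the BSSN system is well posed about $0.3$ derivatives below the limit of the energy method, with frozen or dynamical shift, on and off the constraint surface. The time of existence depends only on the $H^s\times H^{s-1}$ norm of the data and on the range of the metric and gauge fields. It does not depend on the maximum of the connection coefficients or of the extrinsic curvature. Apart from the propagation of the constraints, the proof uses only the form (\ref{first}) and properties (S1)--(S3), so it applies to any other formulation that has them.

We do not claim that $4-\sqrt{13}/2$ is optimal. It comes from the choice of a single smoothing scale in Lemma 2. We have not treated boundaries, nor slicing conditions that are nonlinear in $K$ or damping terms that are nonlinear in $B^i$, which \cite{BeSa} allows for smooth data. The resonance $4GH=3f$ is also excluded.

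\end{document}
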